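\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\vv}{\mathbf v}
\newcommand{\vm}{\mathbf m}
\newcommand{\vw}{\mathbf w}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\ve}{\mathbf e}
\newcommand{\vh}{\mathbf h}
\newcommand{\vn}{\mathbf n}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\zz}{\mathbf z}
\newcommand{\VV}{\mathbf V}
\newcommand{\WW}{\mathbf W}
\newcommand{\dens}{\varrho}
\newcommand{\hd}{\hat\varrho}
\newcommand{\qlim}{q_{\mathrm{lim}}}
\newcommand{\rmin}{\underline r}
\newcommand{\eps}{\epsilon}
\newcommand{\ndiv}{\nabla\cdot}
\newcommand{\curl}{\operatorname{curl}}
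\newcommand{\dist}{\operatorname{dist}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\boi}[2]{{]#1,#2[}}
\newcommand{\Err}{\mathcal E}

\begin{document}

\title{Nonexistence of irrotational inviscid flows along infinite corners:\\ transonic speeds, rough walls and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study steady irrotational flow along an infinite non-straight corner. Elling proved that uniformly subsonic plane flows along smooth walls come to rest at infinity. We show that this persists beyond the speed of sound: for each corner angle it holds for all weak solutions, shocks included, up to a Mach number $M_0>1$. For air at a right-angled protruding corner $M_0=1.13$ is admissible. In averaged form the result needs no wall regularity; for smooth walls we find the exact decay rate. We also treat uniformly subsonic flow along polyhedral cones in every dimension, and show that a plane subsonic flow which keeps moving at infinity carries vorticity of at least the same order as a vortex sheet.
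\end{abstract}

\section{Introduction and related work}

A stream of gas that follows a wall up to a \emph{protruding} corner, one with fluid-side angle $\Theta>\pi$, must either turn or separate. A supersonic stream can turn through a Prandtl--Meyer fan \cite[section 111]{CF}. A slow stream is observed to separate and shed vorticity.

Elling \cite{E} showed that viscosity is not needed to force this vorticity. His main theorem says that the velocity of an irrotational plane flow along an infinite non-straight corner tends to zero at infinity. It assumes a polytropic gas, $\mathcal C^3$ walls that approach their limit directions at an algebraic rate, and a \emph{uniformly subsonic} flow, meaning that the Mach number satisfies $\sup M<1$. Like the classical theory of flow past profiles \cite{Bers,FG}, the proof uses that the gradient of the stream function is quasiconformal. That property degenerates at $M=1$ and is special to the plane.

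The related nonexistence results known to us also concern subsonic flow: \cite{YY} for an infinite \emph{receding} corner ($\Theta<\pi$), \cite{CFHX} for the corner in shock diffraction, and \cite{E2} for bodies with three or more protruding corners. The last paper names transonic flow as one possible way around nonexistence. In higher dimensions, \cite{MW} finds optimal decay rates in conical nozzles for velocities already known to be $O(|\xx|^{-1-\sigma})$ with $\sigma>0$, and \cite{BDS} proves $\mathcal C^{1,\alpha}$ estimates for uniformly elliptic Neumann problems in \emph{convex} cones. The fluid domain at a protruding corner is not convex.

We prove that mildly transonic flow offers no way around an infinite corner. For every non-straight angle there is an $M_0>1$ such that all weak irrotational flows with $M\le M_0$ come to rest at infinity (Theorem \ref{th:main}). Supersonic regions and shocks are not assumed to be confined to a bounded set, and no entropy condition is imposed. This contains both main theorems of \cite{E}. The Prandtl--Meyer fan shows that no single $M_0>1$ serves for all angles. Theorem \ref{th:rate} gives the leading term at infinity. Theorem \ref{th:cone} covers wedges, pyramids and all other polyhedral cones, convex or not, as well as swirl-free flow along a round cone. Theorem \ref{th:vort} measures how much vorticity the corner has to generate.

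In place of quasiconformality we pass to weak limits of rescaled flows by the div-curl lemma, a tool used for sonic limits in \cite{CDSW,XX}. Limits of transonic flows need not be flows, but they retain certain inequalities of Minty type. The main point is that in a sector these inequalities have only the zero solution. Other borrowed techniques are credited where they appear.

Section \ref{s:eq} fixes the setting and section \ref{s:th} contains the statements. Section \ref{s:local} proves velocity estimates that survive the change of type. Section \ref{s:inf} analyzes the limits at infinity, and section \ref{s:concl} assembles the proofs.

\section{Equations}\label{s:eq}

\subsection{Domain definition}

We write $r=|\xx|$, $B_R=\{r<R\}$, and $\avg$ for integral averages.

\begin{definition}
Let $K\subset\R^n$ be an open cone with vertex $0$. An open set $\Omega\subset\{r>\rmin\}$ is \emph{asymptotic to $K$} if
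\begin{enumerate}
\item[(D1)] for each compact $S\subset K$ we have $RS\subset\Omega$ for all large $R$;
\item[(D2)] $(\Omega\setminus K)\cap B_R$ has measure $o(R^n)$ as $R\to\infty$.
\end{enumerate}
\end{definition}

For $n=2$, $K$ is always the sector $\{0<\theta<\Theta\}$ with $\Theta\in\boi0\pi\cup\boi\pi{2\pi}$. We put
\[
\beta=\frac\pi\Theta,\qquad
\kappa=\max_{k=1,2,\dots}\min\Big\{k\beta,\frac1{k\beta}\Big\}
=\begin{cases}\Theta/\pi,&\Theta<\pi,\\ \max\{\pi/\Theta,\ \Theta/(2\pi)\},&\Theta>\pi,\end{cases}
\]
so that $\kappa<1$. We say $\Omega$ has \emph{exterior disks} if, for some $c_0\in{]0,\frac1{10}]}$, each $\yy\in\partial\Omega$ with $|\yy|$ large lies on the boundary of an open disk of radius $c_0|\yy|$ disjoint from $\Omega$. It has \emph{smooth walls} if $\Omega=\{r>\rmin,\ \theta^0(r)<\theta<\theta^1(r)\}$ for $\mathcal C^2$ functions with $\theta^0(\infty)=0$, $\theta^1(\infty)=\Theta$ and
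\[
|\partial_r^k\theta^i|\le Cr^{-k-\alpha}\qquad(i=0,1,\ k=1,2)
\]
for some $\alpha>0$. Smooth walls give exterior disks, since after rescaling they are $\mathcal C^2$-close to two distinct rays. The domains of \cite{E} have smooth walls, up to a rotation.

For $n\ge3$, $K$ is of one of two kinds. A \emph{polyhedral} cone is connected, is the interior of its closure, and has nonempty boundary contained in finitely many hyperplanes through $0$. Let $Z$ consist of $0$ and the pairwise intersections of these hyperplanes; near any point of $\partial K\setminus Z$ the cone is a halfspace. A \emph{round} cone is $\{x_n<tr\}$ with $0<|t|<1$, and then $Z=\{0\}$. In both cases
\[
E=\{\ve\in\R^n:\ \ve\text{ is tangent to $\partial K$ at every point of }\partial K\setminus Z\}.
\]
Thus $E=\{0\}$ for pyramids and round cones, while for a wedge $E$ is the edge.

\subsection{Potential flow}

The steady isentropic Euler equations are
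\begin{equation}\label{euler}
\ndiv(\dens\vv)=0,\qquad\ndiv(\dens\vv\otimes\vv)+\nabla P=0,
\end{equation}
where $P$ is a smooth function of $\dens>0$ with $c^2=P'(\dens)>0$. The Mach number is $M=|\vv|/c$. In potential flow the second equation is replaced by $\curl\vv=0$ and the Bernoulli relation
\[
\tfrac12|\vv|^2+\hat p(\dens)=\hat p(1),\qquad\hat p'=c^2/\dens.
\]
This defines $\dens=\hd(|\vv|)\in{]0,1]}$, a decreasing function, for speeds below a limit speed $\qlim\le\infty$. The mass flux $\vm=\va(\vv):=\hd(|\vv|)\vv$ is smooth in $\vv$. Its Jacobian
\[
\va'(\vv)=\dens\,(I-c^{-2}\vv\otimes\vv)
\]
has eigenvalues $\dens$ and $\dens(1-M^2)$. We include incompressible flow as the case $\hd=1$, $M=0$, $\qlim=\infty$.

\subsection{Subcritical speeds}

Call $\bar q\in\boi0\qlim$ \emph{subcritical} if $M<1$ at all speeds below $\bar q$, and \emph{strictly subcritical} if also $M<1$ at speed $\bar q$. For the polytropic law $P=\dens^\gamma/\gamma$ with $\gamma>1$,
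\[
\dens^{\gamma-1}=c^2=1-\tfrac{\gamma-1}2|\vv|^2=\big(1+\tfrac{\gamma-1}2M^2\big)^{-1}.
\]
Here the sonic speed $q_*=\sqrt{2/(\gamma+1)}$ is subcritical, and all larger speeds are supersonic.

Given a subcritical $\bar q$ and $\eps\ge0$, put
\[
\vb_\eps(\vw)=\hd\big(\min\{\eps|\vw|,\bar q\}\big)\,\vw\qquad(\vw\in\R^n).
\]
Then $\vb_1=\va$ for $|\vw|\le\bar q$, and $\vb_1(\eps\vw)=\eps\vb_\eps(\vw)$. Integration along a segment gives $\vb_\eps(\vv)-\vb_\eps(\vw)=\bar A(\vv-\vw)$ with $\bar A$ symmetric and $0\le\bar A\le I$. Since $\bar A^2\le\bar A$,
\begin{equation}\label{coco}
|\vb_\eps(\vv)-\vb_\eps(\vw)|^2\le\big(\vb_\eps(\vv)-\vb_\eps(\vw)\big)\cdot(\vv-\vw).
\end{equation}

\subsection{Slip condition}

We always extend $\vv$ and $\vm$ by zero outside $\Omega$.

\begin{definition}
A \emph{flow} in $\Omega$ is a measurable field $\vv$ with $\|\vv\|_\infty<\qlim$ such that, in distributions,
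\[
\curl\vv=0\quad\text{in }\Omega,\qquad\ndiv\va(\vv)=0\quad\text{in }\{r>\rmin\}.
\]
\end{definition}

The second equation is imposed across the wall, so it contains the slip condition $\vv\cdot\vn=0$. Pointwise statements about $\vv$ are meant outside a null set. In the plane we sometimes use the slip condition in the form adopted in \cite{E}, with $\nabla^\perp=(-\partial_y,\partial_x)$:
\begin{equation}\label{S}
\vm=-\nabla^\perp\psi,\quad\text{with $\psi$ Lipschitz on $\{r>\rmin\}$ and zero outside $\Omega$.}
\end{equation}
Irrotationality then reads
\begin{equation}\label{psi}
\ndiv(\dens^{-1}\nabla\psi)=0\quad\text{in }\Omega.
\end{equation}
Viewed as a linear equation with a measurable coefficient, \eqref{psi} is uniformly elliptic even where the flow is supersonic.

Let $\Omega'\subset\R^2$ be open with $\Omega'\cap\{r>\rmin\}=\Omega$. A \emph{complete flow} is a curl-free $\vv$ in $\Omega'$ with $\|\vv\|_\infty<\qlim$ and $\va(\vv)=-\nabla^\perp\psi$, where $\psi$ is Lipschitz on $\R^2$ and zero outside $\Omega'$.

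\section{Theorems}\label{s:th}

\begin{theorem}\label{th:main}
Let $n=2$, $\Theta\in\boi0\pi\cup\boi\pi{2\pi}$, and let $\bar q$ be subcritical. There is a speed $q_0\in\boi{\bar q}\qlim$, depending only on $\Theta$, $\bar q$ and the pressure law, such that every flow with $|\vv|\le q_0$ in a domain asymptotic to $K$ vanishes at infinity in the following sense.
\begin{enumerate}
\item[(a)] $R^{-2}\int_{B_R}|\vv|^2\to0$ as $R\to\infty$, and $\vv\to0$ uniformly as $r\to\infty$ in each closed subsector of $K$.
\item[(b)] If $\Omega$ has exterior disks and \eqref{S} holds, then $\vv\to0$ uniformly as $r\to\infty$ in all of $\Omega$.
\end{enumerate}
The same conclusions hold for every $q_0$ with $\hd(q_0)>\kappa^2$.
\end{theorem}

For a polytropic gas take $\bar q=q_*$. The hypothesis becomes
\[
M\le M_0,\qquad\text{where }M_0=M_0(\Theta,\gamma)>1.
\]
For $\Theta=\frac32\pi$ we have $\kappa=\frac34$. With $\gamma=\frac75$ the last sentence of the theorem admits every $M_0$ with $(1+M_0^2/5)^{5/2}<\frac{16}9$, for instance $M_0=1.13$. For incompressible flow it admits all bounded velocities.

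\begin{theorem}\label{th:rate}
Let $q_0$ be as in Theorem \ref{th:main} and let $\Omega$ have smooth walls. Put $\lambda=\beta$ if $\Theta>\pi$ and $\lambda=-\beta$ if $\Theta<\pi$. For every flow with \eqref{S} and $|\vv|\le q_0$ there are $A\in\R$ and $\delta>0$ with
\[
\psi=Ar^\lambda\sin\beta\theta+O(r^{\lambda-\delta}),\qquad|\vv|=O(r^{\lambda-1})\qquad(r\to\infty).
\]
If the flow is complete, and $\Theta<\pi$ or $A=0$, then $\vv=0$. Two complete flows in $\Omega'$ with speeds at most $\bar q$ and equal $A$ coincide.
\end{theorem}

Thus every nonzero complete flow of this kind attains the exponent $\pi/\Theta$. The incompressible example in \cite[section 3]{E} is one such flow.

\begin{theorem}\label{th:cone}
Let $n\ge3$, let $\bar q$ be strictly subcritical, and let $\vv$ be a flow with $|\vv|\le\bar q$ in a domain asymptotic to $K$. Assume that $K$ is polyhedral, or that $K$ is round and $\vv$ is swirl-free, i.e.\ $\vv(\xx)\in\operatorname{span}\{\xx,\ve_n\}$. Then
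\[
R^{-n}\int_{B_R}\dist(\vv,E)^2\to0\qquad(R\to\infty),
\]
and $\dist(\vv,E)\to0$ uniformly as $r\to\infty$ in each closed subcone of $K$. In particular the velocity vanishes at infinity if $E=\{0\}$.
\end{theorem}

\begin{theorem}\label{th:vort}
Let $n=2$, let $\Omega$ be asymptotic to $K$, and let the gas be polytropic with $\gamma>1$. Let $(\dens,\vv)\in L^\infty\cap BV_{\rm loc}(\Omega)$ solve \eqref{euler} weakly, with $\inf\dens>0$, $M\le1$, and the slip condition $\ndiv(\dens\vv)=0$ in $\{r>\rmin\}$. Then the vorticity measure $\omega=\curl\vv$ in $\Omega$ satisfies
\[
\liminf_{R\to\infty}\frac1{R^2}\int_{B_R}|\vv|^2>0\quad\Longrightarrow\quad
\liminf_{R\to\infty}\frac{|\omega|(\Omega\cap B_R)}R>0.
\]
\end{theorem}

Linear growth is attained by the straight vortex sheet of \cite[fig.\ 2]{E}. All four proofs are completed in section \ref{s:concl}.

\begin{example}
Let the gas be polytropic and $\Theta-\pi>0$ less than its maximal turning angle. A centered Prandtl--Meyer fan turns a sonic stream by $\Theta-\pi$. This is a flow in $K$ with speed at least $q_*$, and its largest Mach number tends to $1$ as $\Theta\searrow\pi$. So $M_0$ must tend to $1$ as well. For $\gamma=\frac75$ and $\Theta=\frac32\pi$ the fan has $M<7$. We do not determine the optimal $M_0$, nor whether Theorem \ref{th:cone} extends to sonic speeds.
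\end{example}

\begin{example}
Theorem \ref{th:cone} is false for general smooth cones. In $\R^3$ let $\varphi$ be the azimuth, $t=\operatorname{artanh}(x_3/r)$, and
\[
\phi=r\,g(t)\cos\varphi,\qquad g(t)=\frac{4+t}{\cosh t}+\sinh t.
\]
Since $g''-g+2g/\cosh^2t=0$, $\phi$ is harmonic. We have $g'(0)>0>g'(1)$ and $g'(\infty)=\infty$, so $g'$ has zeros $t_1<t_2$. Then $\nabla\phi$ is a bounded nonzero incompressible flow in the cone $\{t_1<t<t_2\}$, homogeneous of degree $0$. No nonzero constant vector is tangent to the walls.
\end{example}

\section{Interior and slip boundary regularity}\label{s:local}

In this section $n=2$ and $q_0<\qlim$ is arbitrary. Constants may depend on $q_0$, the pressure law and $c_0$. Although $\va$ need not be monotone, it is strongly monotone when one of the two velocities is small.

\begin{lemma}\label{l:comp}
There are $q_1\in{]0,q_0]}$ and $c_1>0$ with
\begin{equation}\label{slow}
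\big(\va(\vv)-\va(\vw)\big)\cdot(\vv-\vw)\ge c_1|\vv-\vw|^2\qquad(|\vv|\le q_0,\ |\vw|\le q_1).
\end{equation}
Moreover, let $\vv,\tilde\vv$ be curl-free in a bounded open set $G$, with stream functions $\psi,\tilde\psi$ Lipschitz on $\overline G$. Assume either $|\vv|\le q_0$ and $|\tilde\vv|\le q_1$, or $|\vv|,|\tilde\vv|\le\bar q$. If $\psi\le\tilde\psi$ on $\partial G$, then $\psi\le\tilde\psi$ in $G$.
\end{lemma}

\begin{proof}
Fix a strictly subcritical $q_2\le q_0$. For $|\vv|,|\vw|\le q_2$, \eqref{slow} follows from $\va'>0$. For $q_2\le|\vv|\le q_0$ and $\vw=0$ the left side is at least $\hd(q_0)q_2^2$. By uniform continuity it stays above half that value for small $\vw$, which proves \eqref{slow}.

Testing $\curl(\vv-\tilde\vv)=0$ with $(\psi-\tilde\psi)_+\in H^1_0(G)$ gives
\[
\int_{\{\psi>\tilde\psi\}}(\vm-\tilde\vm)\cdot(\vv-\tilde\vv)=0.
\]
By \eqref{slow} or \eqref{coco}, $\vm=\tilde\vm$ on that set. So $(\psi-\tilde\psi)_+$ has zero gradient and vanishes.
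\end{proof}

The next proof is a blow-up argument of the kind used in \cite{Ev86}; compare also \cite{Savin}.

\begin{proposition}\label{p:int}
A flow with $|\vv|\le q_0$ satisfies, for almost all $\xx$ and all disks $B_s(\xx)\subset\Omega$,
\[
|\vv(\xx)|^2\le C\avg_{B_s(\xx)}|\vv|^2.
\]
\end{proposition}

\begin{proof}
Rescale the disk to $B_1$ and write $\vv=\nabla\phi$. By Rademacher's theorem we may assume $\phi$ is differentiable at $0$.

There is a $C_1\ge1$ such that, for $|\vw|\le q_1$, each solution of the constant-coefficient elliptic equation $\ndiv(\va'(\vw)\nabla u)=0$ in $B_{1/2}$ with $\int u^2\le\pi$ has
\[
|\nabla u(0)|\le C_1,\qquad|u-Tu|\le C_1r^2\quad\text{in }B_{1/4}.
\]
Here $Tu$ is the affine Taylor polynomial at $0$. Put $\tau=1/(4C_1)$.

We claim the following for all sufficiently small $\eps>0$, uniformly in $\phi$. If $l$ is affine, $|\nabla l|\le q_1$ and $\avg_{B_1}|\phi-l|^2\le\eps^2$, then some affine $l'$ has
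\[
|\nabla l'-\nabla l|\le C_1\eps,\qquad\avg_{B_\tau}|\phi-l'|^2\le(\tau\eps/2)^2.
\]
Otherwise take counterexamples $\phi_k,l_k$ with $\eps_k\to0$ and $\vw_k=\nabla l_k\to\vw$, and set $u_k=(\phi_k-l_k)/\eps_k$. Test $\ndiv(\va(\nabla\phi_k)-\va(\vw_k))=0$ with $\eta^2u_k$, where $\eta$ is a cutoff. By \eqref{slow} and the Lipschitz continuity of $\va$, $u_k$ is bounded in $H^1(B_{1/2})$. A subsequence converges to some $u$, weakly in $H^1$ and strongly in $L^2$. Since
\[
\eps_k^{-1}\big(\va(\nabla\phi_k)-\va(\vw_k)\big)=\va'(\vw_k)\nabla u_k+O(\eps_k|\nabla u_k|^2),
\]
$u$ solves the constant-coefficient equation. As $|u-Tu|\le\tau/4$ in $B_\tau$, the choice $l'=l_k+\eps_kTu$ works for large $k$. This proves the claim.

By Poincar\'e's inequality the hypothesis of the claim holds with a constant $l_0$ and $\eps=C\|\vv\|_{L^2(B_1)}$. If this $\eps$ is not small, the proposition follows from $|\vv|\le q_0$. If it is small, we apply the claim successively to $\tau^{-j}\phi(\tau^j\,\cdot)$ and obtain affine $l_j$ with
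\[
|\nabla l_j|\le2C_1\eps\le q_1,\qquad\avg_{B_{\tau^j}}|\phi-l_j|^2\le(\tau^j2^{-j}\eps)^2.
\]
Hence $\nabla l_j\to\nabla\phi(0)$ and $|\vv(0)|\le2C_1\eps$.
\end{proof}

\begin{proposition}\label{p:wall}
Let $\Omega$ have exterior disks. A flow with \eqref{S} and $|\vv|\le q_0$ satisfies, for large $|\xx|$,
\[
|\vv(\xx)|\le\frac{CN}{|\xx|},\qquad N=\sup_{B_{|\xx|/2}(\xx)}|\psi|.
\]
\end{proposition}

\begin{proof}
Let $d=\dist(\xx,\partial\Omega)$. Proposition \ref{p:int} and Caccioppoli's inequality for \eqref{psi} give
\begin{equation}\label{vpsi}
|\vv(\xx)|\le Ct^{-1}\sup_{B_t(\xx)}|\psi|\qquad(0<t\le d).
\end{equation}
This settles the case $d\ge c_0|\xx|/4$. Otherwise let $\yy$ be a nearest boundary point and $B_s(\zz)$ its exterior disk, with $s=c_0|\yy|\ge c_0|\xx|/2>2d$. Then $B_d(\xx)\subset B_{2s}(\zz)\subset B_{|\xx|/2}(\xx)$.

Put $q=N/(\hd(q_0)s\log2)$. We need $|\vv(\xx)|\le Cq$, which is trivial if $q>q_1$. If $q\le q_1$, consider
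\[
\tilde\psi(\xx')=\int_s^{|\xx'-\zz|}\hd\Big(\frac{qs}t\Big)\frac{qs}t\,dt\qquad(|\xx'-\zz|\ge s).
\]
This is the stream function of an irrotational vortex with speed $qs/|\xx'-\zz|\le q_1$. It is nonnegative, and at least $N$ on $\partial B_{2s}(\zz)$. Lemma \ref{l:comp}, applied to $\pm\vv$, gives $|\psi|\le\tilde\psi$ in $\Omega\cap B_{2s}(\zz)$. So $|\psi|\le2qd$ in $B_d(\xx)$, and \eqref{vpsi} with $t=d$ concludes the proof.
\end{proof}

\section{Regularity at infinity}\label{s:inf}

\paragraph{Limits of rescaled flows}

A \emph{pair} in $K$ consists of fields $\vv,\vm\in L^2_{\rm loc}(\R^n)$, zero outside $K$, with
\[
\curl\vv=0\quad\text{in }K,\qquad\ndiv\vm=0\quad\text{in }\R^n.
\]
No relation between $\vv$ and $\vm$ is assumed.

We use two standard facts \cite{Ev90}. The \emph{div-curl lemma} of Murat and Tartar says: if $\vv_k\to\vv$ and $\vm_k\to\vm$ weak-$*$ in $L^\infty$, $\ndiv\vm_k=0$, and $\curl\vv_k$ is locally bounded in total variation, then $\vm_k\cdot\vv_k\to\vm\cdot\vv$ weak-$*$. \emph{Minty's device} says: if $\vb$ is continuous and $(\vm-\vb(\vw))\cdot(\vv-\vw)\ge0$ for all $\vw$, then $\vm=\vb(\vv)$. Inequalities that hold almost everywhere for each $\vw$ will hold almost everywhere for all $\vw$ at once, by continuity in $\vw$.

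\begin{lemma}\label{l:blow}
Let $\Omega$ be asymptotic to $K$, and let $\vv,\vm$ be bounded and zero outside $\Omega$, with $\ndiv\vm=0$ in $\{r>\rmin\}$. Let $R_k\to\infty$, $\vv_k=\vv(R_k\,\cdot)$, $\vm_k=\vm(R_k\,\cdot)$, and assume $\curl\vv_k\to0$ in total variation on compact subsets of $K$. Then along a subsequence
\[
(\vv_k,\ \vm_k,\ \vm_k\cdot\vv_k)\to(\vv_\infty,\ \vm_\infty,\ \vm_\infty\cdot\vv_\infty)\quad\text{weak-$*$ in }L^\infty(\R^n),
\]
where $(\vv_\infty,\vm_\infty)$ is a pair. If $\vm_k-\vb_1(\vv_k)\to0$ in $L^1_{\rm loc}(K)$, then $\vm_\infty=\vb_1(\vv_\infty)$.
\end{lemma}

\begin{proof}
By (D2) all three limits vanish outside $K$. In $K$, (D1) lets us apply the div-curl lemma. We get $\ndiv\vm_\infty=0$ off the origin, hence everywhere since $\vm_\infty$ is bounded. For the last claim, \eqref{coco} gives $(\vm_k-\vb_1(\vw))\cdot(\vv_k-\vw)\ge(\vm_k-\vb_1(\vv_k))\cdot(\vv_k-\vw)$. Pass to the limit and use Minty's device.
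\end{proof}

\paragraph{Sectors, up to the speed of sound}

We use difference quotients, which need no ellipticity. Averaging them over all directions makes them compatible with both walls at once.

\begin{proposition}\label{p:sonic}
Let $n=2$ and $\eps\ge0$. A pair with $\vm=\vb_\eps(\vv)$ and $\int_{B_R}|\vv|^2\le CR^2$ for all $R>0$ is zero.
\end{proposition}

\begin{proof}
Write $\vv=\nabla\phi$ in $K$. Glue two copies of $\overline K\setminus\{0\}$ along corresponding rays. The result $D$ is a flat surface without boundary, on which $r$ is well defined. Extend $\phi$ evenly to $D$, and set $\vv=\nabla\phi$ and $\vm=\vb_\eps(\vv)$ there; this is meaningful because $\vb_\eps$ commutes with orthogonal maps. Then $\phi\in H^1_{\rm loc}(D)$. Also $\ndiv\vm=0$ on $D$, since for any test function $\zeta$ the integral of $\vm\cdot\nabla\zeta$ over each copy of $K$ vanishes.

Let $\eta=\eta(r)$ be Lipschitz with compact support in $\boi0\infty$, and let $t>0$ be small. In a Euclidean chart near the support of $\eta$ write $\delta_\vh f=f(\cdot+\vh)-f$, and define
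\[
e_t=\avg_{|\vh|=t}\frac{\delta_\vh\vm\cdot\delta_\vh\vv}{t^2},\qquad
\mathbf J_t=\avg_{|\vh|=t}\frac{\delta_\vh\phi\ \delta_\vh\vm}{t^2},\qquad
Q_t=\avg_{|\vh|=t}\frac{|\delta_\vh\phi|^2}{t^2}.
\]
Changes of chart are isometries, so these are two functions and a vector field on $D$, independent of the chart. In each chart $\ndiv\delta_\vh\vm=0$, hence $\ndiv\mathbf J_t=e_t$. By \eqref{coco}, $t^{-2}\avg|\delta_\vh\vm|^2\le e_t$, and so $|\mathbf J_t|^2\le Q_te_t$. Testing with $\eta^2$ and using the Cauchy--Schwarz inequality,
\[
\int_D\eta^2e_t\le4\int_D|\nabla\eta|^2Q_t.
\]
As $t\to0$, $Q_t\to\frac12|\vv|^2$ in $L^1_{\rm loc}$. The tensor $2t^{-2}\avg(\delta_\vh\vm\otimes\vh)$ has squared norm at most $4e_t$ and converges to $\nabla\vm$ in distributions. Therefore $\vm\in H^1_{\rm loc}(D)$ and
\[
\int_D\eta^2|\nabla\vm|^2\le8\int_D|\nabla\eta|^2|\vv|^2.
\]
Take $\eta=(1-|\log r|/T)_+$. Each of $O(T)$ dyadic annuli contributes $O(T^{-2})$ to the right side. Letting $T\to\infty$ shows that $\vm$ is constant in $K$. Since $\ndiv\vm=0$ in $\R^2$, that constant is tangent to both rays, which are not parallel. So $\vm=0$, and then $\vv=0$.
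\end{proof}

\paragraph{Sectors, beyond the speed of sound}

For transonic flows a weak limit may violate $\vm=\va(\vv)$. We will see that it still satisfies, almost everywhere,
\begin{align}
|\vm|^2+\dens_0|\vv|^2&\le(1+\dens_0)\,\vm\cdot\vv,\label{R1}\\
\big(\vm-\vb_1(\vw)\big)\cdot(\vv-\vw)&\ge-\delta\,(\vm\cdot\vv+|\vw|^2)\quad\text{for all }\vw\in\R^2.\label{R2}
\end{align}
The error term in \eqref{R2} is quadratic. This lets one argument treat large and small amplitudes together.

\begin{proposition}\label{p:gap}
Let $n=2$, $\dens_0\in{]0,1]}$ and $L<\infty$. There is a $\delta>0$ such that every pair with $|\vv|\le L$, \eqref{R1} and \eqref{R2} is zero.
\end{proposition}

\begin{proof}
Suppose $(\vv_k,\vm_k)$ are nonzero such pairs for $\delta_k\to0$. By \eqref{R1}, $|\vm_k|\le2|\vv_k|$. So
\[
\eps_k^2:=\sup_{R>0}R^{-2}\int_{B_R}|\vv_k|^2\in{]0,\pi L^2]}.
\]
The hypotheses are invariant under dilation, so we may assume $\int_{B_1}|\vv_k|^2\ge\eps_k^2/2$. Put $\VV_k=\vv_k/\eps_k$ and $\WW_k=\vm_k/\eps_k$. By \eqref{R1},
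\begin{equation}\label{nonzero}
\WW_k\cdot\VV_k\ge0,\qquad\int_{B_1}\WW_k\cdot\VV_k\ge\dens_0/4.
\end{equation}
Along a subsequence $\eps_k\to\eps\ge0$, and $(\VV_k,\WW_k)$ converges weakly in $L^2_{\rm loc}$ to a pair $(\VV,\WW)$ with $\int_{B_R}|\VV|^2\le R^2$ for all $R$.

Let $\Phi_k,\Phi$ be the potentials of $\VV_k,\VV$ in $K$ with mean zero on $K\cap B_1$. Each $K\cap B_R$ is a Lipschitz domain. So $\Phi_k\to\Phi$ in $L^2(K\cap B_R)$, and the potentials extend to $H^1_{\rm loc}(\R^2)$. For any $\zeta\in\mathcal C^\infty_c(\R^2)$, whose support may meet the walls and the vertex, we get
\begin{equation}\label{prod}
\int\zeta\,\WW_k\cdot\VV_k=-\int\Phi_k\WW_k\cdot\nabla\zeta\ \to\ -\int\Phi\,\WW\cdot\nabla\zeta=\int\zeta\,\WW\cdot\VV.
\end{equation}
Replace $\vw$ by $\eps_k\vw$ in \eqref{R2} and divide by $\eps_k^2$:
\[
\big(\WW_k-\vb_{\eps_k}(\vw)\big)\cdot(\VV_k-\vw)\ge-\delta_k(\WW_k\cdot\VV_k+|\vw|^2).
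\]
By \eqref{prod} the limit is $(\WW-\vb_\eps(\vw))\cdot(\VV-\vw)\ge0$, so $\WW=\vb_\eps(\VV)$. Proposition \ref{p:sonic} gives $\WW=0$. Now \eqref{prod}, with $\zeta\ge0$ equal to $1$ on $B_1$, contradicts \eqref{nonzero}.
\end{proof}

If the density ratio is moderate, \eqref{R1} alone suffices. Thresholds in terms of the ratio of the bounds on a scalar coefficient are familiar from \cite{PS}.

\begin{proposition}\label{p:explicit}
Let $n=2$ and $\kappa^2<\dens_0\le1$. Every bounded pair with \eqref{R1} is zero.
\end{proposition}

\begin{proof}
Write $\vv=\nabla(rf)$ and $\vm=-\nabla^\perp(rg)$ in $K$, with both potentials zero at the vertex. In the coordinates $\ell=\log r$ and $\theta$, the functions $f,g$ are bounded and Lipschitz, and $g=0$ for $\theta=0,\Theta$. In polar components
\[
\vv=(f+f_\ell,\ f_\theta),\qquad\vm=(g_\theta,\ -g-g_\ell).
\]
Let $\sigma=\sqrt{\dens_0}$. With all integrals taken over $0<\theta<\Theta$, define functions of $\ell$ by
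\[
F=\int fg_\theta,\qquad G=\int(\sigma^2f^2+g^2),\qquad N=G+\int(\sigma^2f_\theta^2+g_\theta^2).
\]
Integrating by parts in $\theta$ and expanding the squares we find, in distributions,
\[
\int\vm\cdot\vv=2F+F',\qquad\int\big(|\vm|^2+\sigma^2|\vv|^2\big)\ge N+G'.
\]
Expand $f=\sum f_k\cos k\beta\theta$ and $g=\sum g_k\sin k\beta\theta$. The definition of $\kappa$ gives $k\beta/(1+k^2\beta^2)\le\kappa/(1+\kappa^2)$, so
\[
2F=\Theta\sum_{k\ge1}k\beta f_kg_k\le\frac\Theta2\sum_{k\ge1}\frac{k\beta}\sigma(\sigma^2f_k^2+g_k^2)\le\frac{\kappa N}{\sigma(1+\kappa^2)}.
\]
With $Y=(1+\sigma^2)F-G$, \eqref{R1} now yields
\[
Y'\ge\Big(1-\frac{(1+\sigma^2)\kappa}{\sigma(1+\kappa^2)}\Big)N.
\]
The factor is positive because $\kappa<\sigma\le1$. As $Y$ is bounded, $N$ is integrable on $\R$. As $|Y|\le CN$, $Y$ is integrable too. Being nondecreasing, $Y$ is zero. So $N=0$.
\end{proof}

\paragraph{Cones in higher dimensions}

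We adapt the treatment of harmonic functions of linear growth in \cite{CCM}, where the squared gradient is a bounded subsolution. It applies to nonconvex cones for two reasons: the faces produce no boundary term, and the edges have zero capacity.

\begin{proposition}\label{p:cone}
Let $n\ge3$ and let $\bar q$ be strictly subcritical. Let $(\vv,\va(\vv))$ be a pair with $|\vv|\le\bar q$, where $K$ is polyhedral, or $K$ is round and $\vv$ is swirl-free. Then in $K$, $\vv$ is a constant belonging to $E$.
\end{proposition}

\begin{proof}
1. \emph{A subsolution.} Local potentials of $\vv$ are Lipschitz weak solutions of $\ndiv\va(\nabla\phi)=0$ with $\va(\nabla\phi)\cdot\vn=0$. We may change $\va$ for $|\vv|>\bar q$ so that it is smooth with $\va'$ bounded and uniformly positive definite. Such solutions are $\mathcal C^{1,\alpha}$ in the interior and up to smooth parts of the boundary \cite{Lieb}, hence smooth there by Schauder theory. So $\vv$ is smooth on $\overline K\setminus Z$.

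Let $\mathcal A=\va'(\vv)$. Differentiating the equation gives $\ndiv(\mathcal A\nabla v^i)=0$. For $\ve\in E$ the function $Q_\ve=\frac12|\vv-\ve|^2$ therefore satisfies
\[
\ndiv(\mathcal A\nabla Q_\ve)=\Gamma:=\sum_i\mathcal A\nabla v^i\cdot\nabla v^i\ge C^{-1}|\nabla\vv|^2.
\]
On $\partial K\setminus Z$ we have $\vv\cdot\vn=0$, so $\mathcal A\vn=\dens\vn$. Since $\nabla\vv$ is symmetric and $\vv-\ve$ is tangential,
\[
\vn\cdot\nabla Q_\ve=\vn\cdot\big((\vv-\ve)\cdot\nabla\big)\vv=-\vv\cdot\big((\vv-\ve)\cdot\nabla\big)\vn=0.
\]
Indeed $\vn$ is constant on a flat face. On a round cone $\ve=0$, $\vv$ is parallel to $\xx$, and $\vn$ is constant along rays. Hence
\begin{equation}\label{boch}
\int_K\big(\mathcal A\nabla Q_\ve\cdot\nabla\zeta+\Gamma\zeta\big)=0
\end{equation}
for Lipschitz $\zeta$ with compact support in $\overline K\setminus Z$.

2. \emph{Removing the edges.} Let $K_R=K\cap B_R$. As $Z$ is a finite union of subspaces of codimension at least $2$, there are logarithmic cutoffs $0\le\chi_j\le1$, zero near $Z$, with $\chi_j\to1$ off $Z$ and $\nabla\chi_j\to0$ in $L^2_{\rm loc}$. Take $\zeta=(\eta\chi_j)^2$ with $\eta\in\mathcal C_c^\infty(\R^n)$. Since $|\nabla Q_\ve|\le C|\nabla\vv|$, we get $\int_K(\eta\chi_j)^2|\nabla\vv|^2\le C\int|\nabla(\eta\chi_j)|^2$. So $\vv\in H^1(K_R)$ for all $R$. Using $\zeta\chi_j$ as test function, \eqref{boch} now extends to all bounded $\zeta\in H^1(K)$ with bounded support that are locally Lipschitz on $\overline K\setminus Z$. Sub- and supersolutions below refer to these test functions.

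The set $K_1$ is connected, and up to a null set it is a finite union of bounded Lipschitz domains. So the Sobolev and Rellich theorems hold on it, and hence so does Poincar\'e's inequality. Moser's iteration \cite{Moser} needs only the Sobolev inequality and radial cutoffs. For bounded nonnegative subsolutions $z$ it gives
\begin{equation}\label{moser}
\sup_{K_{R/2}}z^2\le C\avg_{K_R}z^2.
\end{equation}

3. \emph{The speed is nearly maximal on most of $K_R$.} The function $u=\sup_KQ_0-Q_0$ is a bounded supersolution with infimum $0$. For $s>0$, testing with $\eta^2/(u+s)$ gives
\begin{equation}\label{log}
\int_{K_R}\frac{|\nabla u|^2}{(u+s)^2}\le CR^{n-2}.
\end{equation}
Suppose that for some $\delta>0$ the set $K_R\cap\{u\ge\delta\}$ has measure at least $\delta R^n$ for arbitrarily large $R$. The subsolution $z=(\log\frac\delta{u+s})_+$ vanishes on this set. By Poincar\'e's inequality, \eqref{log} and \eqref{moser}, $z$ is bounded on $K$ independently of $s$. Letting $s\to0$ contradicts $\inf u=0$. Hence $\avg_{K_R}u^2\to0$ as $R\to\infty$.

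4. \emph{Constancy.} By \eqref{log} and the Cauchy--Schwarz inequality, after $s\to0$,
\[
\int_{K_R}|\nabla u|\le C\Big(R^{n-2}\int_{K_R}u^2\Big)^{1/2}=o(R^{n-1}).
\]
Then \eqref{boch} with a radial cutoff gives $\int_{K_R}|\nabla\vv|^2=o(R^{n-2})$. By Poincar\'e's inequality, $\vv(R\,\cdot)$ converges in $H^1(K_1)$ to a constant $\ve$ along some sequence $R\to\infty$. Taking traces in $\vv\cdot\vn=0$ shows $\ve\in E$. So $Q_\ve$ is a subsolution, and \eqref{moser} along the same sequence gives $Q_\ve=0$.
\end{proof}

\paragraph{Linear equations in a strip}

For the decay rate we use a simple case of Kondrat'ev's theory \cite{Kon}. Let $S=\R\times\boi0\Theta$, with coordinates $(\ell,s)$, and
\[
X_\mu=e^{\mu\ell}H^1_0(S),\qquad Y_\mu=e^{\mu\ell}L^2(S;\R^2),\qquad\Lambda=\{\pm\beta,\pm2\beta,\dots\}.
\]
A function has \emph{order} $\mu$ if for large $\ell$ it agrees with an element of $X_\mu$.

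\begin{lemma}\label{l:strip}
Let $u$ have order $\mu$ and solve $\ndiv((I+\Err)\nabla u)=0$ for large $\ell$, where the measurable matrix $\Err$ tends to $0$ uniformly as $\ell\to\infty$.
\begin{enumerate}
\item[(a)] $u=O(e^{\mu\ell})$.
\item[(b)] If $\mu'<\mu$ and $[\mu',\mu]\cap\Lambda=\emptyset$, then $u$ has order $\mu'$.
\item[(c)] Let $\mu=\lambda+\delta$ with $\lambda=\pm\beta$ and $0<\delta<\beta$. If $\Err=O(e^{-2\delta\ell})$ and $\nabla u=O(e^{\mu\ell})$, then for some $A$ the function $u-Ae^{\lambda\ell}\sin\beta s$ has order $\lambda-\delta$ and is $O(e^{(\lambda-\delta)\ell})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use local boundedness \cite[Theorem 8.25]{GT}. For a uniformly elliptic divergence-form equation with right side $\ndiv\mathbf F$ and zero boundary values, it bounds $\sup|u|$ on a unit piece of $S$ by $C(\|u\|_{L^2}+\|\mathbf F\|_{L^\infty})$ on a larger piece. This gives (a).

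Take sine series in $s$ and the Fourier transform in $\ell$. The operator $e^{-\mu\ell}\Delta e^{\mu\ell}$ has symbol $(\mu+i\xi)^2-k^2\beta^2$. For $\mu\notin\Lambda$ its modulus is comparable to $\xi^2+k^2$. So for $\mathbf F\in Y_\mu$ the equation $\Delta U=\ndiv\mathbf F$ has a unique solution $U=T_\mu\mathbf F\in X_\mu$, and $T_\mu$ is bounded. For $\mathbf F\in Y_\mu\cap Y_{\mu'}$ the difference $T_\mu\mathbf F-T_{\mu'}\mathbf F$ is harmonic with zero boundary values. By its growth as $\ell\to\pm\infty$, it is a linear combination of the $e^{\nu\ell}\sin\nu s$ with $\nu\in\Lambda$ between $\mu'$ and $\mu$.

Let $U=\chi(\ell)u$, where $\chi$ is smooth, $0$ for $\ell\le\ell_0$ and $1$ for $\ell\ge\ell_0+1$. Set $\Err=0$ for $\ell<\ell_0$. The terms of $\ndiv((I+\Err)\nabla U)$ that contain $\nabla\chi$ can be written as $\ndiv\mathbf F_0$, with $\mathbf F_0\in L^2$ of bounded support (integrate the scalar term in $s$). Thus
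\[
U=T_\mu\mathbf F,\qquad\mathbf F=\mathbf F_0-\Err\nabla U.
\]
In case (b), $T_\mu=T_{\mu'}$ on $Y_\mu\cap Y_{\mu'}$. For large $\ell_0$ the map $W\mapsto T_\mu(\mathbf F_0-\Err\nabla W)$ is a contraction both on $X_\mu$ and on $X_\mu\cap X_{\mu'}$. The two fixed points must agree, so $U\in X_{\mu'}$.

In case (c), $\mathbf F\in Y_{\lambda+\delta}\cap Y_{\lambda-\delta}$, so $U=Ae^{\lambda\ell}\sin\beta s+T_{\lambda-\delta}\mathbf F$. Since $\mathbf F=O(e^{(\lambda-\delta)\ell})$ for large $\ell$, local boundedness gives the pointwise estimate.
\end{proof}

\section{Conclusion}\label{s:concl}

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix $L\in\boi{\bar q}\qlim$, put $\dens_0=\hd(L)$, and take $\delta$ from Proposition \ref{p:gap}. Choose $q_0\in{]\bar q,L]}$ with $\hd(\bar q)-\hd(q_0)\le\frac12\dens_0\delta$.

A flow with $|\vv|\le q_0$ has $(\dens-1)(\dens-\dens_0)\le0$. Multiplied by $|\vv|^2$, this is \eqref{R1}. The flow also has $|\vm-\vb_1(\vv)|\le\frac12\dens_0\delta|\vv|$. So by \eqref{coco}
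\[
\big(\vm-\vb_1(\vw)\big)\cdot(\vv-\vw)\ge-\tfrac12\dens_0\delta\,|\vv|\,|\vv-\vw|\ge-\dens_0\delta\,(|\vv|^2+|\vw|^2),
\]
which implies \eqref{R2}.

Apply Lemma \ref{l:blow} to any sequence $R_k\to\infty$. Both \eqref{R1} and \eqref{R2} are closed convex conditions on the triple $(\vv,\vm,\vm\cdot\vv)$, so the limit pair satisfies them. By Proposition \ref{p:gap} it is zero. Hence along a subsequence
\[
\dens_0R_k^{-2}\int_{B_{R_k}}|\vv|^2\le\int_{B_1}\vm_k\cdot\vv_k\to0.
\]
The sequence was arbitrary, so the first claim of (a) follows. If instead $\hd(q_0)>\kappa^2$, we argue in the same way with $\dens_0=\hd(q_0)$, using only \eqref{R1} and Proposition \ref{p:explicit}.

For large $\xx$ in a closed subsector, (D1) provides a disk in $\Omega$ around $\xx$ with radius proportional to $|\xx|$. Proposition \ref{p:int} then completes (a).

For (b), consider $\psi(R\,\cdot)/R$ on $\{1\le r\le2\}$. These functions are uniformly Lipschitz. For large $R$ each has a zero, by (D2), and their gradients tend to $0$ in $L^2$, by (a). So they tend to $0$ uniformly, i.e.\ $\psi=o(r)$. Proposition \ref{p:wall} gives (b).
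\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate}]
Straighten the walls by $\ell=\log r$ and $\theta=\theta^0+(\theta^1-\theta^0)s/\Theta$. The map $(\ell,\theta)\mapsto\xx$ is conformal, and $(\ell,s)\mapsto(\ell,\theta)$ has Jacobian $I+O(e^{-\alpha\ell})$. So \eqref{psi} takes the form in Lemma \ref{l:strip} with
\[
|\Err|\le C(e^{-\alpha\ell}+|\vv|^2),
\]
which tends to $0$ by Theorem \ref{th:main}(b).

As $\vv$ is bounded, $\psi$ has every order $\mu>1$. Now $1\notin\Lambda$, and $\lambda$ is the largest element of $\Lambda$ below $1$. By Lemma \ref{l:strip}(b), $\psi$ has every order $\mu>\lambda$. Fix $0<\delta<\frac12\min\{\alpha,\beta,1-\lambda\}$. Lemma \ref{l:strip}(a) and Proposition \ref{p:wall} give $|\vv|=O(r^{\lambda+\delta-1})$. Hence $\Err=O(e^{-2\delta\ell})$ and Lemma \ref{l:strip}(c) applies. Since $s=\theta+O(r^{-\alpha})$, it yields the expansion of $\psi$. Another use of Proposition \ref{p:wall} gives $|\vv|=O(r^{\lambda-1})$.

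Let $\psi,\tilde\psi$ belong to complete flows, where either $\tilde\psi=0$ or both speeds are at most $\bar q$. If $\Theta<\pi$, the expansion shows $\psi-\tilde\psi\to0$ at infinity. We claim the same if $\Theta>\pi$ and the coefficients $A$ agree. Near $0$, $\va$ has a smooth inverse that commutes with rotations and has derivative $I$ at $0$. For large $r$ both stream functions solve $\ndiv\va^{-1}(\nabla\psi)=0$. Their difference therefore solves an equation as in Lemma \ref{l:strip}. It has order $\beta-\delta$ by the previous paragraph, hence order $-\beta/2$ by part (b) of the lemma. Part (a) proves the claim.

Finally, for $t>0$ apply Lemma \ref{l:comp} to $\pm\psi$ and $\pm\tilde\psi+t$ in $\Omega'\cap B_R$, with $R$ large. This gives $|\psi-\tilde\psi|\le t$, so $\psi=\tilde\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cone}]
For any $R_k\to\infty$, Lemma \ref{l:blow} gives a limit pair with $|\vv_\infty|\le\bar q$ and $\vm_\infty=\va(\vv_\infty)$. Being swirl-free is a linear condition and passes to the limit. By Proposition \ref{p:cone}, $\vv_\infty=\ve\in E$ in $K$. Since $\bar q$ is strictly subcritical,
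\[
|\vv_k-\ve|^2\le C\big(\vm_k-\va(\ve)\big)\cdot(\vv_k-\ve),
\]
and the right side tends to $0$ weak-$*$ in $L^\infty(K)$. With (D2) this proves the first claim. On compact subsets of $K$ the $\vv_k$ are uniformly H\"older continuous, by the De Giorgi--Nash estimate for $\ndiv(\va'(\vv_k)\nabla v_k^i)=0$. So there $\vv_k\to\ve$ uniformly, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:vort}]
Let $H=\frac12|\vv|^2+\dens^{\gamma-1}/(\gamma-1)$. We first show Crocco's relation in the form of an inequality between measures in $\Omega$:
\begin{equation}\label{crocco}
|DH|\le\|\vv\|_\infty|\omega|.
\end{equation}
The diffuse (non-jump) parts $\tilde D$ of the derivatives obey the usual chain rule \cite[Theorem 3.96]{AFP}. So \eqref{euler} gives $\tilde D_iH=\sum_jv^j(\tilde D_iv^j-\tilde D_jv^i)$, which is \eqref{crocco} off the jump set.

On the jump set the normal mass flux $J$ is continuous, and $J[\vv]+[P]\vn=0$. If $J=0$, then $[\dens]=0$ and $[\vv]$ is tangential. So $|[H]|\le\|\vv\|_\infty|[\vv]|$, where $|[\vv]|$ is the line density of $|\omega|$. If $J\ne0$, the function $J^2/\dens+P(\dens)$ has the same value on both sides. Its derivative $\dens^{\gamma-1}-J^2/\dens^2$ is strictly increasing, and is nonnegative on both sides because $M\le1$. So the densities agree and there is no jump. This proves \eqref{crocco}.

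Suppose $|\omega|(\Omega\cap B_{S_k})=\eps_kS_k$ with $S_k\to\infty$ and $\eps_k\to0$. Put $R_k=S_k(\eps_k+1/S_k)^{1/2}$, so that $R_k\to\infty$ and $S_k/R_k\to\infty$, and rescale by $R_k$. On any compact subset of $K$, $\curl\vv_k$ has total variation at most $\eps_k^{1/2}$ for large $k$. By \eqref{crocco} and compactness in $BV$, a subsequence of $H_k$ converges almost everywhere in $K$ to a positive constant.

The scaling $(\dens,\vv)\mapsto(t^{2/(\gamma-1)}\dens,t\vv)$ preserves \eqref{euler} and $M$, so we may assume the constant is $1/(\gamma-1)$. Then almost everywhere in $K$
\[
|\vv_k|^2\le\dens_k^{\gamma-1}=1-\tfrac{\gamma-1}2|\vv_k|^2+o(1).
\]
Hence $\limsup|\vv_k|\le q_*$, and $\dens_k\vv_k-\vb_1(\vv_k)\to0$ in $L^1_{\rm loc}(K)$, where $\vb_1$ is formed with $\bar q=q_*$. By Lemma \ref{l:blow} and Proposition \ref{p:sonic}, $\dens_k|\vv_k|^2\to0$ weak-$*$ along a subsequence. Since $\inf\dens>0$, this gives $\liminf_{R\to\infty}R^{-2}\int_{B_R}|\vv|^2=0$.
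\end{proof}

\end{document}
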